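\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=155mm,textheight=215mm]{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\BAut}{\mathbf{Aut}}
\DeclareMathOperator{\BSpin}{\mathbf{Spin}}
\DeclareMathOperator{\BPGO}{\mathbf{PGO}}
\newcommand{\pgo}{\mathfrak{pgo}}
\newcommand{\aqp}{\mathfrak{A}}
\newcommand{\strf}{\mathfrak{f}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\gold}{\mathsf{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sth}{\mathfrak{S}_3}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

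\begin{document}

\title{Trialitarian Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary commutative ring, a trialitarian triple is shown to
be the same thing as a trilinear form on three Azumaya algebras subject
to two symmetric axioms. The axioms mention neither involutions nor
Clifford algebras, and they amount to a system of quadratic equations.
The quadratic pairs are recovered from the form, and the degree~$8$ is
forced as soon as one of the degrees exceeds~$4$. The shift operator of
Barry and Tignol becomes the cyclic permutation of the arguments, which
gives closed formulas, free of denominators, for this operator and for
the trialitarian isomorphisms. The same equations, imposed on a cubic
form, describe all simply connected group schemes of type
$\mathsf{D}_4$, including the outer forms.
\end{abstract}

\maketitle

\section*{Introduction}

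A trialitarian triple is made of three algebras with quadratic pair
$\aqp_1$, $\aqp_2$, $\aqp_3$ of degree~$8$ and an isomorphism
$\varphi_0=(\varphi_+,\varphi_-)$ from the Clifford algebra $C(\aqp_1)$
onto $\aqp_2\times\aqp_3$. The definition singles out $\aqp_1$, and
triality asserts that this asymmetry is only apparent. Over fields, this
was proved by Galois cohomology in \cite[(42.3)]{BoI} in characteristic
different from~$2$, and by Dolphin--Qu\'eguiner-Mathieu \cite{DQM} in
general. Barry and Tignol \cite[Th.~3.14]{BT} then constructed a
canonical shift operator $\partial$, which attaches to $\varphi_0$ an
isomorphism $\varphi'_0\colon C(\aqp_2)\to\aqp_3\times\aqp_1$. They
characterize the components of $\varphi_0'$ as the unique lifts of
certain isomorphisms of Lie algebras, and obtain these lifts by Galois
descent. Starting from computations with Chevalley generators, Ruether
\cite{Rue2} has since constructed a shift on the stack of trialitarian
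triples over any scheme. He has also extended to schemes the equivalence
between trialitarian algebras and groups of type $\mathsf{D}_4$.

The purpose of this paper is to replace trialitarian triples by a
structure in which the symmetry is visible from the start, and which is
defined by equations. Let $A_1$, $A_2$, $A_3$ be Azumaya algebras over a
commutative ring $R$, and let $T\colon A_1\times A_2\times A_3\to R$ be a
trilinear form. Through the reduced trace, $T$ is an element $e$ of
$A_1\otimes A_2\otimes A_3$. Setting one argument equal to~$1$ gives
linear maps $p_{ij}\colon A_i\to A_j$. We call $T$ \emph{trialitarian} if
$e$ has rank one and if, for $a\in A_i$ of rank one, the expression
\[
  \Trd(a)\,p_{ij}(a)-p_{ij}(a)^2
\]
is a scalar, which does not vanish identically on any fibre. (A
formulation that makes sense for division algebras is given in
Definition~\ref{def:main}.) The central result is
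Theorem~\ref{thm:rec}: if one of the $A_i$ has degree at least~$5$, then
all three have degree~$8$ and $T$ comes locally from the octonions. We
deduce in Theorem~\ref{thm:bij} that \emph{trialitarian forms on $A_1$,
$A_2$, $A_3$ are in bijection with the structures of trialitarian triple
on these algebras}, with explicit formulas in both directions.

Under this bijection, $\partial$ is the cyclic permutation of the
arguments of $T$. Unwinding the formulas, we find over every ring
(Theorem~\ref{thm:shift})
\[
  \varphi'_+\bigl(c(\varphi_+(\xi))\bigr)=\varphi_-(1\diamond\xi),
  \qquad
  \Trd\bigl(\varphi'_-(c(a_2))\,a_1\bigr)
  =\Trd\bigl(a_2\,\varphi_+(c(a_1))\bigr),
\]
where $c$ is the canonical map to the Clifford algebra and $\diamond$ is
an elementary product defined in \S\ref{subsec:diamond}. The
trialitarian isomorphisms are computed in the same way, and
\cite[Th.~3.14]{BT} is recovered in Corollary~\ref{cor:lie}.

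Since the axioms are symmetric, they apply without change to outer
forms. Trialitarian algebras are defined in \cite[\S43.A]{BoI} by the
shape they take after a suitable scalar extension. In
\S\ref{subsec:outer} this condition is replaced by identities: simply
connected groups of type $\mathsf{D}_4$ over $R$ are equivalent to
Azumaya algebras of degree~$8$ over cubic \'etale $R$-algebras, equipped
with a cubic form whose coefficients satisfy explicit quadratic
equations. Thus, the existence of a shift over rings, and of a
description of these groups by algebras, is due to Ruether. What is new
here, to our knowledge even over fields, is the characterization by a
single form, its equations, and the resulting formulas.

The description of split triality by a trilinear form on three spaces of
dimension~$8$ is classical, see \cite[Ch.~IV]{Che}. For compositions over
rings we refer to \cite[V.7]{Knus} and \cite{AG}, and for their cyclic
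symmetry to \cite[\S2]{BT}. The idea of transferring a tensor from a
module to its endomorphism algebra, where it can be twisted, is the one
behind Garibaldi's gifts \cite{Gar} in type $\mathsf{E}_7$. Each section
begins with a summary of its contents.

\tableofcontents

\section{Clifford algebras over rings}
\label{sec:cliff}

This section fixes notation, defines the product $\diamond$ and describes
the split trialitarian triple. Apart from \S\ref{subsec:diamond}, the
material is standard.

Throughout, $R$ is a nonzero commutative ring and Azumaya algebras have
constant degree. \emph{Locally} means after a faithfully flat \'etale
extension of $R$. All the structures we consider are of finite
presentation. Therefore, two of them are locally isomorphic as soon as
they become isomorphic over the strict henselization of $R$ at each
prime. Over a strictly henselian ring, Azumaya algebras are split and
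nonsingular quadratic forms of even rank are hyperbolic. Our
constructions commute with scalar extension, so the results extend to
arbitrary base schemes by gluing.

\subsection{Quadratic pairs}

Let $(V,q)$ be a quadratic module with nonsingular polar form $b$. We
identify $V\otimes V$ with $\End V$ by $(x\otimes y)(z)=x\,b(y,z)$. The
adjoint quadratic pair $(\sigma,\strf)$ and the trace are given by
\[
  \sigma(x\otimes y)=y\otimes x,\qquad \strf(x\otimes x)=q(x),\qquad
  \Trd(x\otimes y)=b(x,y),
\]
and the elements $x\otimes x$ span $\Sym(\sigma)$. We write
$\Ad(q)=(\End V,\sigma,\strf)$. An \emph{algebra with quadratic pair}
$\aqp=(A,\sigma,\strf)$ of degree~$8$ is an Azumaya algebra with an
involution $\sigma$ and a linear form $\strf$ on $\Sym(\sigma)$, which is
locally isomorphic to $\Ad(q)$ for some $q$ of rank~$8$.

We use the following facts from \cite{CF} and \cite{Rue1}. The Clifford
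algebra $C(\aqp)$ is a quotient of the tensor algebra of the module $A$,
so it is generated by the image of a linear map $c\colon A\to C(\aqp)$.
It is functorial for isomorphisms and commutes with scalar extension. For
$\aqp=\Ad(q)$ it is the even Clifford algebra $C_0(V,q)$, with
$c(x\otimes y)=xy$. It carries a canonical quadratic pair
$(\underline\sigma,\underline\strf)$ over its center, introduced over
fields in \cite{DQM}:
\[
  \underline\sigma(c(a))=c(\sigma(a)),\qquad
  \underline\strf(\xi)=\Trd(c(a_0)\xi)\quad
  \text{for any $a_0\in A$ with $\Trd(a_0)=1$.}
\]
The group scheme $\BSpin(\aqp)\subset C(\aqp)^\times$ is simply connected
of type $\mathsf{D}_4$. For $\aqp=\Ad(q)$ it is defined by
$\underline\sigma(\xi)\xi=1$ and $\xi V\xi^{-1}=V$, and the vector
representation is $\chi(\xi)(x)=\xi x\xi^{-1}$. Its adjoint group
$\BPGO^+(\aqp)$ consists of the automorphisms $\gamma$ of $\aqp$ for
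which $C(\gamma)$ is the identity on the center; it acts on
$\BSpin(\aqp)$ through $C(\gamma)$.

\subsection{A product on Clifford algebras}
\label{subsec:diamond}

\begin{prop}
  \label{prop:diamond}
  There is a unique bilinear map
  $\diamond\colon A\times C(\aqp)\to C(\aqp)$ such that for $a$,
  $a'\in A$ and $\xi\in C(\aqp)$
  \begin{equation}
    \label{eq:rec}
    a\diamond1=c(a),\qquad
    a\diamond\bigl(c(a')\xi\bigr)=c(a')(a\diamond\xi)
    +\bigl((\sigma(a')-a')a\bigr)\diamond\xi.
  \end{equation}
  If $\aqp=\Ad(q)$, then $(x\otimes y)\diamond\xi=x\xi y$, the product
  being taken in $C(V,q)$.
\end{prop}

\begin{proof}
  Uniqueness holds because $c(A)$ generates $C(\aqp)$. For
  $\aqp=\Ad(q)$ and $a'=u\otimes v$, we have
  \[
    x\,uv=uv\,x+b(x,u)v-b(x,v)u=c(a')x+(\sigma(a')-a')(x).
  \]
  Multiplying on the right by $\xi y$ shows that
  $(x\otimes y,\xi)\mapsto x\xi y$ satisfies~\eqref{eq:rec}. In general,
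  \eqref{eq:rec} defines by induction on the degree a bilinear map to
  $C(\aqp)$ whose second argument lies in the tensor algebra of $A$. This
  map factors through $A\times C(\aqp)$, because it does so locally.
\end{proof}

\subsection{The split trialitarian triple}
\label{subsec:split}

\begin{definition}
  A \emph{trialitarian triple} $\TT=(\aqp_1,\aqp_2,\aqp_3,\varphi_0)$
  over $R$ consists of algebras with quadratic pair
  $\aqp_i=(A_i,\sigma_i,\strf_i)$ of degree~$8$ and an isomorphism of
  algebras with quadratic pair
  $\varphi_0=(\varphi_+,\varphi_-)\colon C(\aqp_1)\to\aqp_2\times\aqp_3$.
  An isomorphism $\TT\to\tilde\TT$ is given by isomorphisms
  $\gamma_i\colon\aqp_i\to\tilde\aqp_i$ such that
  $\tilde\varphi_0\circ C(\gamma_1)=(\gamma_2\times\gamma_3)\circ\varphi_0$.
\end{definition}

From now on, $q$ is the norm of the split octonion algebra $\OO$ over
$R$, and $b$ is its polar form. The product $x*y=\overline x\,\overline y$
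satisfies
\begin{equation}
  \label{eq:sym}
  q(x*y)=q(x)q(y),\quad b(x*y,z)=b(x,y*z),\quad
  (x*y)*x=q(x)y=x*(y*x).
\end{equation}
These identities hold over $\mathbb{Q}$ by \cite[\S34]{BoI}, hence over
$\mathbb{Z}$ and over $R$. The trilinear form $\tau(x,y,z)=b(x*y,z)$ is
thus invariant under cyclic permutations, and the operators
$\ell_x\colon y\mapsto x*y$ and $r_x\colon y\mapsto y*x$ are adjoint to
each other. By~\eqref{eq:sym} there is a homomorphism
\[
  \alpha\colon C(\OO,q)\to\End(\OO\oplus\OO),\qquad
  x\mapsto\begin{pmatrix}0&r_x\\ \ell_x&0\end{pmatrix}.
\]
Both sides are Azumaya algebras of degree~$16$, so $\alpha$ is bijective.
It restricts to an isomorphism
\[
  \alpha_0=(\alpha_+,\alpha_-)\colon C_0(\OO,q)\to\End\OO\times\End\OO,
  \qquad xy\mapsto(r_x\ell_y,\,\ell_xr_y),
\]
which preserves the involutions. It also preserves the semitraces, since
\[
  \Trd\bigl(r_x\ell_y(z\otimes z)\bigr)=b(y*z,x*z)=b(x,y)q(z),
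\]
and likewise for $\ell_xr_y$. We thus obtain the \emph{split triple}
$\TT_\OO=(\Ad(q),\Ad(q),\Ad(q),\alpha_0)$.

\begin{lemma}
  \label{lem:split}
  Let $R$ be strictly henselian.
  \begin{enumerate}
  \item[(a)] Every trialitarian triple over $R$ is isomorphic to
    $\TT_\OO$.
  \item[(b)] Let $V$, $W$, $W'$ be free of rank~$8$, let $q_1$ be a
    nonsingular quadratic form on $V$, and let
    $\beta\colon C(V,q_1)\to\End(W\oplus W')$ be an isomorphism such that
    each $\beta(x)$, $x\in V$, exchanges $W$ and $W'$. There are an
    isometry $V\to\OO$ and linear bijections $W\to\OO$, $W'\to\OO$ that
    transform $\beta$ into $\alpha$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Pick $v\in\OO$ with $q(v)=1$. The reflection $x\mapsto-vxv^{-1}$ acts
  on $C_0(\OO,q)$ as conjugation by $v$. Since $\alpha(v)$ is
  antidiagonal, it exchanges the two primitive central idempotents.

  (a) Choose an isomorphism $\gamma_1\colon\aqp_1\to\Ad(q)$. After
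  composing it with conjugation by the reflection if necessary, we may
  assume that $\alpha_0\circ C(\gamma_1)\circ\varphi_0^{-1}$ maps $(1,0)$
  to $(1,0)$. This map is then a product $\gamma_2\times\gamma_3$ of
  isomorphisms of algebras with quadratic pair.

  (b) Choose an isometry $u\colon V\to\OO$. As $R$ is local,
  $\alpha\circ C(u)\circ\beta^{-1}$ is conjugation by a linear bijection
  $W\oplus W'\to\OO\oplus\OO$. It maps $\End W\times\End W'$ onto
  $\End\OO\times\End\OO$. Adjusting $u$ by the reflection, we may assume
  that it maps $(1,0)$ to $(1,0)$, and then the linear bijection is
  diagonal.
\end{proof}

\section{Trilinear forms on Azumaya algebras}
\label{sec:forms}

We now forget about involutions. After defining trialitarian forms and
checking that the octonions provide one, we prove in \S\ref{subsec:rec}
that in degree at least~$5$ there is locally no other. The equations of
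trialitarian forms are derived in \S\ref{subsec:eq}.

\subsection{Partial traces and trialitarian forms}

Let $A$ be an Azumaya algebra. Its \emph{Goldman element}
$\gold=\sum g_k\otimes g'_k\in A\otimes A$ is defined by
$\sum g_kag'_k=\Trd(a)$ for all $a\in A$; see \cite[(3.5)]{BoI}. Let
\[
  D(A)=\{u\in A\otimes A\mid \gold u=u=u\gold\}.
\]
Suppose $A=\End V=V\otimes V^*$ with $V$ free. Then $\gold$ is the switch
map of $V\otimes V$. Multiplication by $\gold$ on the left exchanges the
two factors $V$ in $A\otimes A$, and multiplication on the right
exchanges the two factors $V^*$. Hence $D(A)$ is the tensor product of
the modules of symmetric tensors in $V\otimes V$ and in
$V^*\otimes V^*$. It follows that
\begin{equation}
  \label{eq:span}
  \text{$D(A)$ is spanned by the elements $a\otimes a$ with
    $a=x\otimes\lambda$, $x\in V$, $\lambda\in V^*$.}
\end{equation}
It also follows, by descent, that for every $A$ the module $D(A)$ is a
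direct summand of $A\otimes A$ and commutes with scalar extension. For
$a$, $a'\in A$, set
\[
  a\bullet a'=(1+\gold)(a\otimes a')(1+\gold)\in D(A).
\]
In the split case, $(x\otimes\lambda)\bullet(x'\otimes\lambda')$ is
obtained by linearizing $(x\otimes\lambda)\otimes(x\otimes\lambda)$ in
$x$ and in $\lambda$.

Let $A_1$, $A_2$, $A_3$ be Azumaya algebras and let $T$ be a trilinear
form on $A_1\times A_2\times A_3$. Since trace forms are nonsingular,
there is a unique $e\in A_1\otimes A_2\otimes A_3$ such that
\[
  T(a_1,a_2,a_3)=\Trd\bigl(e\,(a_1\otimes a_2\otimes a_3)\bigr).
\]
For $\{i,j,k\}=\{1,2,3\}$, define the \emph{partial trace}
$p_{ij}\colon A_i\to A_j$ by
\[
  \Trd\bigl(p_{ij}(a_i)\,a_j\bigr)=T(a_1,a_2,a_3)\qquad\text{when $a_k=1$},
\]
and define a linear map $\kappa_{ij}\colon A_i\otimes A_i\to A_j$ by
\[
  \kappa_{ij}(a\otimes a')=\Trd(a)\,p_{ij}(a')-p_{ij}(a)\,p_{ij}(a').
\]

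\begin{definition}
  \label{def:main}
  The form $T$ is \emph{trialitarian} if
  \begin{enumerate}
  \item[(T1)] $eae=\Trd(ea)\,e$ for all $a\in A_1\otimes A_2\otimes A_3$;
  \item[(T2)] $\kappa_{ij}\bigl(D(A_i)\bigr)=R\cdot1$ for all $i\neq j$.
  \end{enumerate}
\end{definition}

These conditions are preserved by scalar extension, can be checked
locally, and are invariant under all permutations of the three algebras.

\subsection{The split form}

Let $T_\OO$ be the trilinear form on three copies of $\End\OO$ defined by
\[
  T_\OO(x_1\otimes y_1,\,x_2\otimes y_2,\,x_3\otimes y_3)
  =\tau(x_1,x_2,x_3)\,\tau(y_1,y_2,y_3).
\]
Like $\tau$, it is invariant under cyclic permutations.

\begin{prop}
  \label{prop:model}
  The form $T_\OO$ is trialitarian. With $\Ad(q)=(\End\OO,\sigma,\strf)$
  and indices taken modulo~$3$, the following formulas hold:
  \begin{enumerate}
  \item[(a)] $p_{i,i+1}(\sigma(a))=\alpha_+(c(a))$ and
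    $p_{i,i+2}(\sigma(a))=\alpha_-(c(a))$;
  \item[(b)] $p_{ij}(a)=\strf(a)$ for $a\in\Sym(\sigma)$, and
    $\kappa_{ij}(a\bullet a')=\Trd(\sigma(a)a')$ for all $a$, $a'$;
  \item[(c)] $T_\OO(a_1,\alpha_+(\xi),a_3)=
    \Trd\bigl(\alpha_-(a_1\diamond\xi)\,\sigma(a_3)\bigr)$ for
    $\xi\in C_0(\OO,q)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Identify $\OO^{\otimes3}$ with its dual by means of $b$. Then $e$ is
  the operator $\tau\otimes\tau$, which satisfies (T1).

  For the rest, we may assume $i=1$. Write $1=\sum v_k\otimes v^k$ for
  dual bases of $\OO$. Then
  \[
    T_\OO(x\otimes y,\,x'\otimes y',\,1)=b(x*x',y*y')
    =\Trd\bigl(r_y\ell_x\,(x'\otimes y')\bigr),
  \]
  so $p_{12}(x\otimes y)=r_y\ell_x=\alpha_+(yx)$. In the same way,
  $p_{13}(x\otimes y)=\ell_yr_x=\alpha_-(yx)$. This proves (a), and the
  first part of (b) follows on taking $y=x$. In the Clifford algebra we
  have $b(x,y)\,yx-(yx)^2=q(x)q(y)$, hence
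  \[
    \kappa_{1j}\bigl((x\otimes y)\otimes(x\otimes y)\bigr)=q(x)q(y).
  \]
  By~\eqref{eq:span}, this proves (T2). Linearizing in $x$ and in $y$
  gives
  \[
    \kappa_{1j}\bigl((x\otimes y)\bullet(x'\otimes y')\bigr)
    =b(x,x')b(y,y')=\Trd\bigl((y\otimes x)(x'\otimes y')\bigr),
  \]
  which completes (b).

  For (c), let $a_1=x_1\otimes y_1$ and $a_3=x_3\otimes y_3$.
  Proposition~\ref{prop:diamond} gives
  $\alpha_-(a_1\diamond\xi)=\ell_{x_1}\alpha_+(\xi)\,r_{y_1}$. By
  linearity we may assume $\alpha_+(\xi)=x_2\otimes y_2$. Then
  $\alpha_-(a_1\diamond\xi)=(x_1*x_2)\otimes(y_1*y_2)$, and the trace of
  its product with $y_3\otimes x_3$ is
  $\tau(x_1,x_2,x_3)\tau(y_1,y_2,y_3)$.
\end{proof}

\subsection{Local structure of trialitarian forms}
\label{subsec:rec}

\begin{thm}
  \label{thm:rec}
  Let $T$ be a trialitarian form on Azumaya algebras $A_1$, $A_2$, $A_3$,
  one of which has degree at least~$5$. Then the three algebras have
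  degree~$8$, and $(A_1,A_2,A_3,T)$ is locally isomorphic to
  $(\End\OO,\End\OO,\End\OO,T_\OO)$.
\end{thm}

\begin{proof}
  We may assume that $R$ is strictly henselian, with maximal ideal $\mm$
  and residue field $F$. Then $A_i=\End V_i=V_i\otimes V_i^*$ with $V_i$
  free of some rank $n_i$.
  \smallbreak

  \emph{Step~1: factorization of $T$.} By (T2) we have
  $e\not\equiv0\bmod\mm$. Taking matrix units for $a$ in (T1), we see
  that all $2\times2$ minors of the matrix $e$ vanish. As one of its
  entries is a unit, $e$ is the product of a column and a row. Thus there
  are trilinear forms $t$ on $V_1\times V_2\times V_3$ and $s$ on
  $V_1^*\times V_2^*\times V_3^*$ such that
  \[
    T(x_1\otimes\lambda_1,\,x_2\otimes\lambda_2,\,x_3\otimes\lambda_3)
    =t(x_1,x_2,x_3)\,s(\lambda_1,\lambda_2,\lambda_3).
  \]
  Let $V=V_1$, $W=V_2$ and $W'=V_3^*$. For $x\in V$ and $\lambda\in V^*$,
  view $t(x,\cdot,\cdot)$ as a map $t_x\colon W\to W'$ and
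  $s(\lambda,\cdot,\cdot)$ as a map $s_\lambda\colon W'\to W$. For
  $y\in W$ and $\mu\in W^*$ we have
  \begin{equation}
    \label{eq:partial}
    T(x\otimes\lambda,\,y\otimes\mu,\,1)=\mu(s_\lambda t_xy),
  \end{equation}
  hence $p_{12}(x\otimes\lambda)=s_\lambda t_x$. By (T2) there is a form
  $Q$ of bidegree $(2,2)$ such that
  \begin{equation}
    \label{eq:quad}
    \lambda(x)\,s_\lambda t_x-(s_\lambda t_x)^2=Q(x,\lambda).
  \end{equation}
  This holds after every scalar extension, so it is an identity over the
  polynomial ring in the coordinates of $x$ and $\lambda$. By (T2)
  and~\eqref{eq:span}, there are $x_0\in V$ and $\lambda_0\in V^*$ such
  that $Q(x_0,\lambda_0)$ is a unit. Then $s_{\lambda_0}t_{x_0}$ is
  invertible, so $n_2\leq n_3$. By symmetry the three ranks are equal to
  one integer $n\geq5$. Also by symmetry,
  \begin{equation}
    \label{eq:inv21}
    \text{$p_{21}(y\otimes\mu)$ is invertible for some $y\in W$ and
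      $\mu\in W^*$.}
  \end{equation}

  Below we use twice the following observation. A polynomial $P$ with a
  unit coefficient is not a zero divisor. Hence, for square matrices
  $M$, $M'$ of polynomials, $MM'=P$ implies $M'M=P$.
  \smallbreak

  \emph{Step~2: factorization of $Q$.} Let
  \[
    K(x,\lambda)=\lambda(x)\,t_x-t_xs_\lambda t_x,\qquad
    \hat s_\lambda=K(x_0,\lambda),\qquad q_1'(\lambda)=Q(x_0,\lambda).
  \]
  Equation~\eqref{eq:quad} reads $s_\lambda K(x,\lambda)=Q(x,\lambda)$.
  In particular $s_\lambda\hat s_\lambda=q'_1(\lambda)$, so
  $\hat s_\lambda s_\lambda=q'_1(\lambda)$. Multiplying on the left by
  $\hat s_\lambda$, we get
  \begin{equation}
    \label{eq:div}
    q'_1(\lambda)\,K(x,\lambda)=Q(x,\lambda)\,\hat s_\lambda.
  \end{equation}

  The entries of the matrix $\hat s_\lambda$ are linear forms in
  $\lambda$. We claim that two of them are linearly independent modulo
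  $\mm$. If not, then over $F$ we have $\hat s_\lambda=\nu(\lambda)M$ for
  a linear form $\nu$ and a constant matrix $M$. From
  $\nu(\lambda)Ms_\lambda=q'_1(\lambda)\neq0$ it follows that $M$ is
  invertible and that $Ms_\lambda$ is a scalar matrix. Thus
  $s_\lambda=\lambda(v)M^{-1}$ for some $v\in V\otimes F$.
  By~\eqref{eq:partial},
  \[
    p_{21}(y\otimes\mu)(x)=\mu(M^{-1}t_xy)\,v\qquad\text{over $F$}.
  \]
  So $p_{21}(y\otimes\mu)$ always has rank at most~$1$ modulo $\mm$,
  contrary to~\eqref{eq:inv21}. This proves the claim.

  Let $z_1$, $z_2$ be two such entries. They are part of a system of
  coordinates on $V^*$. If $K_1$, $K_2$ are the entries of $K$ in the same
  positions, then \eqref{eq:div} gives $K_1z_2=K_2z_1$. Hence $z_1$
  divides $K_1$. Since $K_1$ has bidegree $(2,1)$, we have
  $K_1=q_1(x)z_1$ for a quadratic form $q_1$ on $V$. Substituting
  in~\eqref{eq:div} and cancelling, we obtain
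  \begin{equation}
    \label{eq:fact}
    Q(x,\lambda)=q_1(x)\,q'_1(\lambda),\qquad
    \lambda(x)\,t_x-t_xs_\lambda t_x=q_1(x)\,\hat s_\lambda,
  \end{equation}
  with $q_1(x_0)=1$.
  \smallbreak

  \emph{Step~3: a Clifford module.} Define $\hat t_x\colon W'\to W$,
  depending linearly on $x$, by
  \[
    \hat t_x=q'_1(\lambda_0)^{-1}
    \bigl(\lambda_0(x)\,s_{\lambda_0}-s_{\lambda_0}t_xs_{\lambda_0}\bigr).
  \]
  By~\eqref{eq:quad} and \eqref{eq:fact} we have $\hat t_xt_x=q_1(x)$,
  hence also $t_x\hat t_x=q_1(x)$. Multiply the second equation
  in~\eqref{eq:fact} by $\hat t_x$, on the left or on the right, and
  cancel $q_1(x)$. This yields
  \[
    s_\lambda t_x+\hat t_x\hat s_\lambda=\lambda(x),\qquad
    t_xs_\lambda+\hat s_\lambda\hat t_x=\lambda(x).
  \]
  Therefore the linear map
  \[
    \beta\colon H=V\oplus V^*\to\End(W\oplus W'),\qquad
    (x,\lambda)\mapsto
    \begin{pmatrix}0&\hat t_x+s_\lambda\\ t_x+\hat s_\lambda&0\end{pmatrix}
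  \]
  satisfies $\beta(x,\lambda)^2=h(x,\lambda)$, where $h$ is the quadratic
  form
  \[
    h(x,\lambda)=q_1(x)+\lambda(x)+q'_1(\lambda).
  \]

  \emph{Step~4: $n=8$.} The polar form of $h$ restricts to the canonical
  pairing on $V\times V^*$, so over $F$ it has rank at least $n$. Hence
  $H\otimes F$ contains a nonsingular subspace of even dimension
  $2m\geq n-1$. Lifting a basis, we get a free direct summand
  $U\subset H$ of rank $2m$ on which $h$ is nonsingular, and
  $H=U\oplus U^\perp$. Through $\beta$, the Azumaya algebra $C(U,h)$ of
  degree $2^m$ acts on a free module of rank $2n$. Therefore $2^m$
  divides $2n$. Since $n\geq5$ we have $m\geq2$, so $n$ is even and
  $2m\geq n$. Thus $2^{n/2}$ divides $2n$. This excludes $n=6$ and
  $n\geq10$, so $n=8$ and $m=4$.
  \smallbreak

  \emph{Step~5: $q_1$ is nonsingular and $t$ determines $s$.} The
  homomorphism $C(U,h)\to\End(W\oplus W')$ is now a map between Azumaya
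  algebras of degree~$16$, so it is bijective. It carries $C_0(U,h)$ onto
  $\End W\times\End W'$. For $z\in U^\perp$, the operator $\beta(z)$
  anticommutes with $\beta(U)$. It therefore commutes with the image of
  $C_0(U,h)$, and in particular with the projection onto $W$. Since
  $\beta(z)$ is antidiagonal, it vanishes.

  Consequently $U^\perp$ is orthogonal to all of $H$, and the projection
  $H\to U$ along $U^\perp$ preserves $h$. The restriction of this
  projection to $V$ is injective modulo $\mm$, because no nonzero vector
  of $V\otimes F$ is orthogonal to $V^*\otimes F$. As $V$ and $U$ both
  have rank~$8$, it is an isometry $(V,q_1)\to(U,h)$. So $q_1$ is
  nonsingular, $H=V\oplus U^\perp$, and $V^\perp=U^\perp$.

  Let $b_1$ be the polar form of $q_1$, and write $x^\flat=b_1(x,\cdot)$.
  The vector $(x,-x^\flat)$ is orthogonal to $V$, so it is killed by
  $\beta$. This gives
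  \begin{equation}
    \label{eq:st}
    s_{x^\flat}=\hat t_x\qquad\text{for all $x\in V$.}
  \end{equation}

  \emph{Step~6: conclusion.} By Step~5, the restriction of $\beta$ to $V$
  induces an isomorphism $C(V,q_1)\to\End(W\oplus W')$.
  Lemma~\ref{lem:split}(b) allows us to identify $(V,q_1)$ with
  $(\OO,q)$, and $W$, $W'$ with $\OO$, in such a way that $t_x=\ell_x$
  and $\hat t_x=r_x$. Identify also $V_3=W'^*$ with $\OO$ by means of
  $b$. Then $t(x,y,z)=b(x*y,z)=\tau(x,y,z)$, and by~\eqref{eq:st}
  \[
    s(x^\flat,y^\flat,z^\flat)=b(y,z*x)=\tau(x,y,z).
  \]
  Hence $T=T_\OO$.
\end{proof}

\subsection{Equations}
\label{subsec:eq}

Axiom (T2) contains a surjectivity condition, which is open. The theorem
shows that it can be replaced by an equation.

\begin{corol}
  \label{cor:eq}
  A trilinear form on Azumaya algebras of degree~$8$ is trialitarian if
  and only if it satisfies \textup{(T1)} and, for all $i\neq j$,
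  \begin{equation}
    \label{eq:eqs}
    \kappa_{ij}(u)\,a'=a'\,\kappa_{ij}(u),\qquad
    \kappa_{ij}(1\bullet a)=\Trd(a)
    \qquad(u\in D(A_i),\ a\in A_i,\ a'\in A_j).
  \end{equation}
  Thus the trialitarian forms make up a closed subscheme of the affine
  space of $A_1\otimes A_2\otimes A_3$, defined by finitely many equations
  of degree at most~$2$.
\end{corol}

\begin{proof}
  Equations~\eqref{eq:eqs} imply (T2), since $A_j$ has center $R$ and
  $\Trd$ is surjective. Conversely, a trialitarian form satisfies the
  first equation by (T2), and the second by Theorem~\ref{thm:rec} and
  Proposition~\ref{prop:model}(b). All the conditions have degree at
  most~$2$ in $e$. They are linear in each of the other variables, which
  may therefore be restricted to finite generating sets over $R$.
\end{proof}

\begin{remark}
  The bound~$5$ in Theorem~\ref{thm:rec} is sharp. Indeed, the
  verification of (T1) and (T2) in Proposition~\ref{prop:model} uses
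  only~\eqref{eq:sym}, so it also applies to quaternions. We do not
  classify trialitarian forms of degree at most~$4$.

  The degree of the equations cannot be lowered either. Over an infinite
  field, two operators on an affine line of operators of rank one have
  the same image or the same kernel. But conjugating $\tau\otimes\tau$ by
  $g\otimes1\otimes1$, with $g$ not a scalar, changes both its image and
  its kernel. So the trialitarian forms are not an affine subspace.
\end{remark}

\section{Trialitarian triples and trialitarian algebras}
\label{sec:triples}

The dictionary between forms and triples is set up in
\S\ref{subsec:dict}. It is applied to the shift operator in
\S\ref{subsec:shift}, to the trialitarian isomorphisms in
\S\ref{subsec:iso}, and to outer forms in \S\ref{subsec:outer}. In this
section all Azumaya algebras have degree~$8$.

\subsection{The form of a trialitarian triple}
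\label{subsec:dict}

\begin{thm}
  \label{thm:bij}
  Let $A_1$, $A_2$, $A_3$ be Azumaya $R$-algebras of degree~$8$.
  \begin{enumerate}
  \item[(a)] For every trialitarian triple
    $(\aqp_1,\aqp_2,\aqp_3,\varphi_0)$ on these algebras, there is a
    unique trilinear form $T$ such that
    \begin{equation}
      \label{eq:T}
      T(a_1,\varphi_+(\xi),a_3)
      =\Trd\bigl(\varphi_-(a_1\diamond\xi)\,\sigma_3(a_3)\bigr)
      \qquad\text{for $a_1\in A_1$, $\xi\in C(\aqp_1)$, $a_3\in A_3$.}
    \end{equation}
    This form is trialitarian.
  \item[(b)] For every trialitarian form $T$, the formulas
    \begin{equation}
      \label{eq:pair}
      \Trd(\sigma_i(a)a')=\kappa_{ij}(a\bullet a'),\qquad
      \strf_i=p_{ij}\rvert_{\Sym(\sigma_i)}
    \end{equation}
    define an algebra with quadratic pair $\aqp_i=(A_i,\sigma_i,\strf_i)$,
    independent of $j\neq i$. There are unique algebra homomorphisms
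    $\varphi_{ij}\colon C(\aqp_i)\to A_j$ such that
    \begin{equation}
      \label{eq:phi}
      \varphi_{ij}(c(a))=p_{ij}(\sigma_i(a))\qquad\text{for $a\in A_i$.}
    \end{equation}
    For each ordering $(i,j,k)$ of $\{1,2,3\}$,
    $\bigl(\aqp_i,\aqp_j,\aqp_k,(\varphi_{ij},\varphi_{ik})\bigr)$ is a
    trialitarian triple.
  \item[(c)] The constructions in \textup{(a)} and in \textup{(b)}, for
    the ordering $(1,2,3)$, are inverse to each other. They commute with
    isomorphisms and with scalar extension.
  \end{enumerate}
\end{thm}

\begin{proof}
  (a) Define $T(a_1,a_2,a_3)$ by the right side of~\eqref{eq:T}, with
  $\xi=\varphi_0^{-1}(a_2,0)$. This construction commutes with
  isomorphisms and with scalar extension. It remains to see that
  \eqref{eq:T} holds for all $\xi$ and that $T$ is trialitarian. Both
  statements are local, so by Lemma~\ref{lem:split}(a) we may assume that
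  the triple is $\TT_\OO$. Then $T=T_\OO$, and both follow from
  Proposition~\ref{prop:model}.

  (b) Fix $j\neq i$. By (T2) and nonsingularity of the trace form, the
  first formula in~\eqref{eq:pair} defines a linear map
  $\sigma_i\colon A_i\to A_i$. The map $p_{ij}\circ\sigma_i$ extends
  uniquely to an algebra homomorphism on the tensor algebra of $A_i$. The
  following assertions are all local: $\strf_i$ takes values in $R$;
  $(\sigma_i,\strf_i)$ is a quadratic pair independent of $j$; the above
  homomorphism factors through $C(\aqp_i)$; and
  $(\varphi_{ij},\varphi_{ik})$ is an isomorphism of algebras with
  quadratic pair. By Theorem~\ref{thm:rec} we may thus assume $T=T_\OO$.
  Proposition~\ref{prop:model} then shows that $\aqp_i=\Ad(q)$,
  $\varphi_{i,i+1}=\alpha_+$ and $\varphi_{i,i+2}=\alpha_-$, which proves
  all the assertions.

  (c) The formulas in (b) also commute with isomorphisms and with scalar
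  extension. We have just seen that the two constructions exchange
  $\TT_\OO$ and $T_\OO$. Since every triple is locally isomorphic to
  $\TT_\OO$ and every trialitarian form to $T_\OO$, they are inverse to
  each other.
\end{proof}

\subsection{Derived trialitarian triples}
\label{subsec:shift}

The group $\Sth$ acts on trialitarian forms by permuting the arguments.
By Theorem~\ref{thm:bij} it acts on trialitarian triples, and this action
merely permutes the three algebras with quadratic pair. For
$\TT=(\aqp_1,\aqp_2,\aqp_3,\varphi_0)$, the cyclic permutations give
\[
  \partial\TT=(\aqp_2,\aqp_3,\aqp_1,\varphi'_0),\qquad
  \partial^2\TT=(\aqp_3,\aqp_1,\aqp_2,\varphi''_0),
\]
where $\varphi'_0=(\varphi_{23},\varphi_{21})$ and
$\varphi''_0=(\varphi_{31},\varphi_{32})$. The relation
$\partial^3\TT=\TT$ holds by construction.

\begin{thm}
  \label{thm:shift}
  Over every ring $R$, the components of $\varphi'_0$ and $\varphi''_0$
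  are given by the following formulas, for $\xi\in C(\aqp_1)$ and
  $a_i\in A_i$:
  \begin{align*}
    \varphi'_+\bigl(c(\varphi_+(\xi))\bigr)&=\varphi_-(1\diamond\xi),&
    \Trd\bigl(\varphi'_-(c(a_2))\,a_1\bigr)
    &=\Trd\bigl(a_2\,\varphi_+(c(a_1))\bigr),\\
    \varphi''_-\bigl(c(\varphi_-(\xi))\bigr)&=\varphi_+(1\diamond\xi),&
    \Trd\bigl(\varphi''_+(c(a_3))\,a_1\bigr)
    &=\Trd\bigl(a_3\,\varphi_-(c(a_1))\bigr).
  \end{align*}
  If $R$ is a field, $\partial$ is the shift operator of
  \cite[\S3.3]{BT}.
\end{thm}

\begin{proof}
  Since $\varphi_{ij}$ preserves the involutions, \eqref{eq:phi} gives
  $\varphi_{ij}\circ c=\sigma_j\circ p_{ij}$. Setting $a_1=1$
  in~\eqref{eq:T}, we find
  $p_{23}(\varphi_+(\xi))=\sigma_3(\varphi_-(1\diamond\xi))$. The first
  formula follows. The maps $p_{12}$ and $p_{21}$ are adjoint for the
  trace forms, hence
  \[
    \Trd\bigl(\varphi_{21}(c(a_2))\,a_1\bigr)
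    =\Trd\bigl(\sigma_2(a_2)\,p_{12}(a_1)\bigr)
    =\Trd\bigl(a_2\,\varphi_{12}(c(a_1))\bigr).
  \]
  This is the second formula. The other two are obtained by exchanging
  the indices $2$ and $3$.

  Now let $R$ be a field. The operator of \cite{BT} is functorial
  \cite[Prop.~3.18]{BT}, and it commutes with field extensions because
  lifts are unique \cite[Th.~1.21]{BT}. To compare it with $\partial$ we
  may therefore extend scalars to a separable closure and assume
  $\TT=\TT_\OO$. This is the triple of the composition $*$, which is its
  own derivative by~\eqref{eq:sym}. So the operator of \cite{BT} fixes
  $\TT_\OO$, see \cite[Def.~3.17]{BT}. The operator $\partial$ fixes it
  too, because $T_\OO$ is cyclically invariant.
\end{proof}

\subsection{Trialitarian isomorphisms}
\label{subsec:iso}

Let $T$ be a trialitarian form. We denote by $\BPGO(T)$ the group scheme
of triples of algebra automorphisms $(\gamma_1,\gamma_2,\gamma_3)$ of
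$A_1$, $A_2$, $A_3$ that preserve $T$. We denote by $\BSpin(T)$ the group
scheme of triples $(g_1,g_2,g_3)\in A_1\times A_2\times A_3$ such that
\[
  \sigma_i(g_i)g_i=1\quad(i=1,2,3)\qquad\text{and}\qquad
  T(g_1a_1,g_2a_2,g_3a_3)=T(a_1,a_2,a_3)\quad\text{for all $a_i$.}
\]
Define also a linear map $m\colon A_2\otimes A_3\to A_1$ by
$\Trd\bigl(a_1\,m(a_2\otimes a_3)\bigr)=T(a_1,a_2,a_3)$. For $T_\OO$ it
sends $(x_2\otimes y_2)\otimes(x_3\otimes y_3)$ to
$(y_2*y_3)\otimes(x_2*x_3)$. Hence $m$ is locally surjective, and
therefore surjective. Fix $w\in A_2\otimes A_3$ with $m(w)=1$.

\begin{thm}
  \label{thm:groups}
  Let $\{i,j,k\}=\{1,2,3\}$.
  \begin{enumerate}
  \item[(a)] The $i$-th projection is an isomorphism
    $\BPGO(T)\to\BPGO^+(\aqp_i)$. The resulting isomorphism
    $\Theta_{ij}\colon\BPGO^+(\aqp_i)\to\BPGO^+(\aqp_j)$ sends $\gamma$ to
    the unique automorphism of $A_j$ such that
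    \[
      \Theta_{ij}(\gamma)\circ p_{ij}=p_{ij}\circ\gamma.
    \]
  \item[(b)] The map
    $(g_1,g_2,g_3)\mapsto\xi=(\varphi_{ij},\varphi_{ik})^{-1}(g_j,g_k)$ is
    an isomorphism $\BSpin(T)\to\BSpin(\aqp_i)$, and $g_i=\chi(\xi)$. The
    resulting isomorphism $\Sigma\colon\BSpin(\aqp_1)\to\BSpin(\aqp_2)$ is
    given by
    \[
      \varphi'_0\bigl(\Sigma(\xi)\bigr)=\Bigl(\varphi_-(\xi),\;
      \sigma_1\bigl(m\bigl((\varphi_+(\xi)\otimes\varphi_-(\xi))\,w\bigr)\bigr)
      \Bigr).
    \]
  \end{enumerate}
\end{thm}

\begin{proof}
  By symmetry we may assume $(i,j,k)=(1,2,3)$. We consider points over an
  arbitrary $R$-algebra, which we rename $R$.

  (a) By Theorem~\ref{thm:bij}, $T$ and the corresponding triple have the
  same automorphisms. An automorphism $\gamma_1$ of $\aqp_1$ extends to
  the triple if and only if $C(\gamma_1)$ is the identity on the center.
  The extension is then unique, and is given by
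  $\gamma_2\times\gamma_3=\varphi_0\circ C(\gamma_1)\circ\varphi_0^{-1}$.
  By~\eqref{eq:phi} this implies
  $\gamma_2\circ p_{12}=p_{12}\circ\gamma_1$. This equation determines
  $\gamma_2$, since $p_{12}(A_1)$ generates $A_2$.

  (b) The first assertion is local, so let $T=T_\OO$. The form $\tau$
  takes the value~$1$. Hence $\BSpin(T)$ consists of the triples of
  operators preserving $b$ and such that
  $\tau(g_1x,g_2y,g_3z)=\tau(x,y,z)$. The last condition means that
  $\ell_{g_1x}=g_3\ell_xg_2^{-1}$ for all $x$, or, after taking adjoints,
  that $r_{g_1x}=g_2r_xg_3^{-1}$. For $\xi=\alpha_0^{-1}(g_2,g_3)$, these
  two equations say that $g_1x=\xi x\xi^{-1}$ in $C(\OO,q)$. Moreover,
  $g_2$ and $g_3$ preserve $b$ if and only if
  $\underline\sigma(\xi)\xi=1$. As $\chi(\xi)$ preserves $b$, we conclude
  that $(g_1,g_2,g_3)$ lies in $\BSpin(T)$ if and only if $\xi$ lies in
  $\BSpin(\aqp_1)$ and $g_1=\chi(\xi)$.

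  Return to the general case. Invariance of $T$ gives
  $m(g_2a_2\otimes g_3a_3)\,g_1=m(a_2\otimes a_3)$. Therefore
  $m((g_2\otimes g_3)w)=g_1^{-1}=\sigma_1(g_1)$. The formula for $\Sigma$
  follows, since $\varphi'_0(\Sigma(\xi))=(g_3,g_1)$.
\end{proof}

Over a field, $\Theta_{12}$ and $\Sigma$ are the trialitarian isomorphisms
of \cite[\S3.4]{BT}, which are also obtained by shifting the triples
$(\gamma_1,\gamma_2,\gamma_3)$ and
$(\chi(\xi),\varphi_+(\xi),\varphi_-(\xi))$.

View the Lie algebra $\pgo(\aqp_i)$ of $\BPGO^+(\aqp_i)$ as an algebra of
derivations of $A_i$. For $d\in\pgo(\aqp_i)$, let $\delta_d$ be the
derivation of $C(\aqp_i)$ such that $\delta_d\circ c=c\circ d$.

\begin{corol}
  \label{cor:lie}
  There are unique isomorphisms
  $\theta_{ij}\colon\pgo(\aqp_i)\to\pgo(\aqp_j)$ such that
  $\theta_{ij}(d)\circ\varphi_{ij}=\varphi_{ij}\circ\delta_d$ for all $d$.
  They satisfy $\theta_{ji}=\theta_{ij}^{-1}$ and
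  $\theta_{jk}\circ\theta_{ij}=\theta_{ik}$.
\end{corol}

\begin{proof}
  Apply Theorem~\ref{thm:groups}(a) over the dual numbers. Uniqueness
  holds because $\varphi_{ij}$ is surjective.
\end{proof}

Over a field, the defining relation of $\theta_{ij}$ says that
$\varphi_{ij}$ is a lift of $\theta_{ij}$; see
\cite[Prop.~1.13 and Def.~1.20]{BT}. The corollary thus contains
\cite[Th.~3.14]{BT}, and Theorem~\ref{thm:shift} computes the lifts.

\subsection{Trialitarian algebras}
\label{subsec:outer}

Let $L$ be a cubic \'etale $R$-algebra and let $E$ be an Azumaya
$L$-algebra of degree~$8$. Let $S$ be the Galois closure of $L$, that is,
the $\Sth$-Galois $R$-algebra that represents the isomorphisms of $L$
with $R^3$. Then $L\otimes S=S^3$ and $E\otimes S=A_1\times A_2\times A_3$
for Azumaya $S$-algebras $A_i$.

A cubic form $N\colon E\to R$, by which we mean a homogeneous polynomial
of degree~$3$, is \emph{normic} if $N(la)=N_{L/R}(l)N(a)$ for $l\in L$ and
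$a\in E$, in all scalar extensions. This means exactly that $N_S$ is a
trilinear form on $A_1\times A_2\times A_3$.

\begin{definition}
  A \emph{trialitarian cubic form} is a normic cubic form $N$ such that
  $N_S$ satisfies (T1) and (T2). An isomorphism
  $(E,N)\to(\tilde E,\tilde N)$ is an isomorphism of $R$-algebras that
  preserves the cubic forms.
\end{definition}

The module $S$ is finitely generated and projective over $R$. By
Corollary~\ref{cor:eq}, being trialitarian therefore amounts to finitely
many equations of degree at most~$2$ over $R$ in the coefficients of $N$.
The formulas~\eqref{eq:pair} are invariant under $\Sth$, so the quadratic
pairs on the $A_i$ descend to a quadratic pair $(\sigma,\strf)$ on $E$.
Let $\BSpin(E,N)$ be the group scheme of elements $g$ of $E$ such that
$\sigma(g)g=1$ and $N(ga)=N(a)$ identically in $a$.

\begin{thm}
  \label{thm:outer}
  Over every ring $R$, the functor $(E,N)\mapsto\BSpin(E,N)$ is an
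  equivalence from the groupoid of algebras with trialitarian cubic form
  to the groupoid of simply connected semisimple group schemes of type
  $\mathsf{D}_4$. In particular,
  $\BAut\bigl(\BSpin(E,N)\bigr)=\BAut(E,N)$.
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:rec}, every $(E,N)$ is locally isomorphic to
  $(E_0,N_0)=((\End\OO)^3,T_\OO)$. By Theorem~\ref{thm:groups}(b),
  $G=\BSpin(E_0,N_0)$ is the split simply connected group of type
  $\mathsf{D}_4$. Every group in the second groupoid is locally isomorphic
  to $G$, and there is an exact sequence of \'etale sheaves
  \[
    1\to G^{\mathrm{ad}}\to\BAut(G)\to\Sth\to1,
  \]
  see \cite[Exp.~XXII--XXIV]{SGA3}, in particular
  \cite[Exp.~XXIV, Th.~1.3]{SGA3}. Both groupoids satisfy \'etale descent.
  It is therefore enough to prove that $\BAut(E_0,N_0)\to\BAut(G)$ is an
  isomorphism.

  The action on the center of $E_0$ gives a sequence
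  \[
    1\to\BPGO(T_\OO)\to\BAut(E_0,N_0)\to\Sth\to1.
  \]
  It is exact on the right, because every permutation of $T_\OO$ is
  trialitarian, hence locally isomorphic to $T_\OO$. By
  Theorem~\ref{thm:groups}, $\BPGO(T_\OO)$ maps isomorphically onto
  $G^{\mathrm{ad}}$. It remains to show that the induced map
  $\Sth\to\Sth$ is injective. The group $G$ contains the central subgroup
  scheme
  \[
    Z=\{(\nu_1,\nu_2,\nu_3)\in\boldsymbol\mu_2^3\mid\nu_1\nu_2\nu_3=1\}.
  \]
  Inner automorphisms act trivially on $Z$. An automorphism of
  $(E_0,N_0)$ acts on $Z$ by permuting the coordinates as it permutes the
  factors of $E_0$. The three coordinates are distinct characters of $Z$
  over every nonzero ring, so a nontrivial permutation never yields an
  inner automorphism.
\end{proof}

We can now say by identities which Clifford isomorphisms define
trialitarian algebras. Let $(\sigma,\strf)$ be any quadratic pair on $E$.
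A \emph{Clifford datum} on $(E,\sigma,\strf)$ is an $\Sth$-equivariant
family of isomorphisms of algebras with quadratic pair
\[
  \psi_i\colon C(\aqp_i)\to\prod_{j\neq i}\aqp_j\qquad(i=1,2,3)
\]
over $S$. By Galois descent, this is a single isomorphism over $L$, of the
kind considered in \cite[\S43.A]{BoI}. Call the datum \emph{trialitarian}
if it is locally isomorphic to the one formed by three copies of
$\alpha_0$.

\begin{corol}
  A Clifford datum is trialitarian if and only if $\psi_2$ and $\psi_3$
  are obtained from $\psi_1$ by the four formulas of
  Theorem~\ref{thm:shift}. In that case, the datum and the quadratic pair
  come from a unique trialitarian cubic form on $E$.
\end{corol}

\begin{proof}
  By Theorems~\ref{thm:bij} and \ref{thm:shift}, the four formulas hold
  if and only if there is a trialitarian form $T$ over $S$ whose
  quadratic pairs are the given ones and whose maps $\varphi_{ij}$ are the
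  six components of the $\psi_i$. This condition is local and symmetric in
  the indices. It holds for three copies of $\alpha_0$, hence for every
  trialitarian datum. Conversely, if $T$ exists, it is unique. It is then
  $\Sth$-invariant, so it descends to a cubic form on $E$. Finally, $T$ is
  locally isomorphic to $T_\OO$, so the datum is trialitarian.
\end{proof}

As the defining conditions are equations, no nondegeneracy has to be
checked when passing to integral models, not even at the primes
above~$2$.

\begin{corol}
  Let $R$ be a domain with field of fractions $K$, and let $(E,N)$ be an
  algebra with trialitarian cubic form over $K$. The group $\BSpin(E,N)$
  extends to a semisimple group scheme over $R$ if and only if $E$ has an
  $R$-order which is Azumaya over a cubic \'etale $R$-algebra and on which
  $N$ has coefficients in $R$.
\end{corol}

\begin{proof}
  A semisimple model is simply connected of type $\mathsf{D}_4$, so it
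  provides such an order by Theorem~\ref{thm:outer}. Conversely, on such
  an order the normic identity and the equations of
  Corollary~\ref{cor:eq} are equalities in projective $R$-modules. They
  hold over $K$, hence over $R$. So $N$ is trialitarian over $R$, and its
  spin group is the required model.
\end{proof}

\end{document}
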